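\documentclass[12pt,leqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{amsmath}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\def\area{\operatorname{area}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Siegel disks and Julia sets of measure zero]
{Exponential maps with Siegel disks and Julia sets of measure zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By results of McMullen and of Eremenko and Lyubich, the Julia set of
$\mu e^z$ has Lebesgue measure zero if there is an attracting or parabolic
cycle. The only other case in which the Julia set is not the whole plane is
that of a cycle of Siegel disks. We show that for almost every rotation number
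the Julia set has measure zero in this case as well, and that the cycle of
Siegel disks has infinite area. The first result is a special case of a theorem
about entire functions with a bounded set of singular values. If all
but one of the singular values are absorbed by the Siegel disks or by attracting
cycles, then for almost every rotation number almost every point of the Julia
set escapes. The proof uses neither surgery nor renormalization. It is based on
the subharmonic dependence of certain areas on the multiplier.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $f$ be a transcendental entire function. Its Fatou set $F(f)$ is the largest
open set on which the iterates $f^n$ are normal, its Julia set is
$J(f)=\C\setminus F(f)$, and its escaping set $I(f)$ consists of the points whose
orbits tend to~$\infty$. We write $S(f)$ for the closure of the set of critical
and finite asymptotic values, and call its elements singular values. The
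Eremenko-Lyubich class $B$ is formed by those $f$ for which $S(f)$ is bounded.
For $f\in B$ we have $I(f)\subset J(f)$; see~\cite{EL}.

The study of the Lebesgue measure of $J(f)$ for $f\in B$ goes back to
McMullen~\cite{McM} and to Eremenko and Lyubich~\cite{EL}. McMullen found that
Julia sets in the sine family have positive measure. Aspenberg and
Bergweiler~\cite{AB} extended this to all $f\in B$ whose growth is close to the
minimum allowed by the Denjoy-Carleman-Ahlfors theorem, and Cui~\cite{Cui} showed
that their condition is essentially sharp. These results, like most later ones
(see \cite[section~9.2]{BR} and~\cite{BCui}), are obtained by estimating the measure
of~$I(f)$. To determine whether $J(f)$ has positive measure one also has to
understand $J(f)\setminus I(f)$. This is much harder as soon as a singular value
in $J(f)$ is recurrent.

The difficulty is already present for the exponential maps $\mu e^z$, where
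$\mu\neq0$. Their escaping sets have measure zero~\cite[Theorem~7]{EL}. If
$J(\mu e^z)\neq\C$, then there is an attracting cycle, a parabolic cycle or a cycle
of Siegel disks~\cite{BakerRippon,EL}. In the first two cases the Julia set has
measure zero; see \cite{McM} and \cite[Theorem~8]{EL}. So the question whether an
exponential Julia set is either the plane or a null set, which is the analogue of
the Ahlfors measure problem for this family, is a question about Siegel disks.
To our knowledge, the measure of the Julia set has not been determined for any
exponential map with a Siegel disk.

We answer the question for almost all of these maps. A cycle is said to have
rotation number $\theta\in\R$ if its multiplier is $e^{2\pi i\theta}$. By Siegel's
theorem~\cite{Siegel}, for almost every $\theta$ all such cycles are centers of
Siegel disks.

\begin{theorem}\label{theorem1}
For almost every $\theta\in\R$ the following holds. If $\mu e^z$ has a cycle of
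rotation number~$\theta$, of any period, then $J(\mu e^z)$ has Lebesgue measure zero.

Consequently, for all $\mu$ outside a set of one-dimensional Hausdorff measure
zero, $J(\mu e^z)$ either is the whole plane or has Lebesgue measure zero.
\end{theorem}

In particular, $J(e^{2\pi i\theta}(e^z-1))$ has measure zero for almost
every~$\theta$.

The closest earlier results concern the polynomials $e^{2\pi i\theta}z+z^2$. Their
Julia sets have measure zero if $\theta$ is of bounded type, by a theorem of
Petersen~\cite{Petersen}, and for an explicit set of $\theta$ of full measure, by a
theorem of Petersen and Zakeri~\cite{PZ}. On the other hand, Buff and
Ch\'eritat~\cite{BC} found $\theta$ for which there is a Siegel disk and the Julia set
has positive measure. For $e^{2\pi i\theta}\sin z$ with $\theta$ of bounded type,
Zhang~\cite{Zhang08} proved that almost every point of the Julia set escapes; see
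also \cite{YZZ,Zhang16} for the topology of the Siegel disks and Julia sets of
these functions. The results on measure zero are obtained by surgery from a model
with an invariant circle. This produces a Siegel disk bounded by a Jordan curve
through a critical point. Exponential maps have no critical points, and for
Diophantine $\theta$ the Siegel disk of $e^{2\pi i\theta}(e^z-1)$ is
unbounded~\cite{Herman} and has the asymptotic value on its
boundary~\cite{Rempe04}. So a different method is required.

Our method does not distinguish between critical and asymptotic values, and it
needs no hypothesis on the growth of the function. It yields the following
result.

\begin{theorem}\label{theorem2}
For every $g\in B$ there is a set $E(g)\subset\R$ of measure zero with the following
property. Suppose that $f=\mu g$ has a cycle of Siegel disks whose rotation number
is not in~$E(g)$. Suppose also that $S(f)$ has an isolated point $v$ such that every
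point of $S(f)\setminus\{v\}$ is attracted by an attracting cycle or is
eventually mapped into this cycle of Siegel disks. Then $J(f)\setminus I(f)$ has
Lebesgue measure zero.
\end{theorem}

For these functions the Julia set thus has positive measure if and only if the
escaping set does. For example, the choice $g(z)=ze^z$ together with
\cite[Theorem~7]{EL} shows that $J(e^{2\pi i\theta}ze^z)$ has measure zero for almost
every~$\theta$. The choice $g(z)=\sin^2\sqrt z$, for which $S(g)=\{0,1\}$, together
with the semiconjugacy $z\mapsto z^2$ extends Zhang's result on
$e^{2\pi i\theta}\sin z$ to almost every~$\theta$.

The method also gives information about the Siegel disks themselves. For a cycle
$\Delta$ of Siegel disks and $0<t<1$, let $\Delta(t)$ be the union of the subdisks
that correspond to $\{w:|w|<t\}$ when the Siegel disks are mapped conformally onto
the unit disk, with their centers going to~$0$.

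\begin{theorem}\label{theorem3}
For almost every $\theta\in\R$, every cycle $\Delta$ of Siegel disks of an exponential
map with rotation number $\theta$ has infinite area. In fact,
\[
\limsup_{t\to1}\frac{\area\Delta(t)}{\log\frac1{1-t}}\geq\pi .
\]
\end{theorem}

Our proofs do not identify the exceptional sets arithmetically, so they do not
decide any individual rotation number, such as the golden mean. An example in
section~\ref{example} shows that $E(g)$ cannot be taken to be empty in general. We
do not know whether there are exceptional rotation numbers in
Theorem~\ref{theorem1} for which a Siegel disk exists.

The idea of the proof is to make the cycle slightly attracting. Then almost every
point escapes or lies in an attracting basin. The basin of our cycle consists of
conformal copies of the maximal linearization domain and of a remainder. Since the
copies move conformally with the multiplier, their area is a subharmonic function
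of it. This prevents area from accumulating near the rims of the copies as the
multiplier approaches a typical point of the unit circle. Along a suitable sequence
of multipliers, Koebe's theorem shows that the remainder is not much larger than
these rims. So no area is left over for $J(f)\setminus I(f)$ in the limit.

The study of Siegel disks as radial limits of linearization domains is due to
Yoccoz~\cite{Yoccoz}, who used it to give a short proof of Siegel's theorem for almost
all polynomials $e^{2\pi i\theta}z+z^2$. The good behavior of the area of a
conformally moving set is familiar from the theory of area distortion;
see~\cite{EH}.

In section~\ref{proof3} we introduce the linearization domains and prove
Theorem~\ref{theorem3}. Theorems~\ref{theorem1} and~\ref{theorem2} are proved in
section~\ref{proof2}.

\section{Proof of Theorem~\ref{theorem3}}\label{proof3}

We first give four lemmas which are needed for all three theorems. Throughout,
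$g\in B$ is fixed, $D(a,r)$ is the open disk of radius $r$ around~$a$, and
$\D=D(0,1)$.

A function $f\in B$ is called hyperbolic if every singular value is attracted by an
attracting cycle. In this case the closure of $\bigcup_{n\geq0}f^n(S(f))$ is a compact
subset of $F(f)$, there are no indifferent cycles, and $F(f)$ is the union of the
basins of the cycles that attract the singular values; see, e.g.,
\cite[section~2]{BFR}.

\begin{lemma}\label{multiplier}
Suppose that a periodic point of $\mu g$ depends holomorphically on $\mu$ in some
domain. Then its multiplier is not a constant of modulus~$1$.
\end{lemma}

\begin{proof}
Assume the contrary, and let $p$ be the period. Then $((\mu g)^p)'(z)$ is a constant of
modulus $1$ on some irreducible component $\mathcal C$ of the curve
$\{(\mu,z):\mu\neq0,\ (\mu g)^p(z)=z\}$, and $\mu$ is not constant on~$\mathcal C$.
By \cite[Lemma~1]{EL} there is $r_0>0$ such that $|zg'(z)/g(z)|\geq2$ whenever
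$|g(z)|\geq r_0$. The multiplier of a cycle not containing $0$ is the product of the
values of $zg'(z)/g(z)$ along the cycle. So every indifferent cycle of $\mu g$ meets
$D(0,|\mu|r_0)$. Hence the projection from $\mathcal C$ to the punctured $\mu$-plane is
proper, and thus surjective. But for small $\mu$ the function $\mu g$ maps
$\overline\D$ into $\D$ and has all its singular values in~$\D$. It is then
hyperbolic, which is a contradiction.
\end{proof}

Near a cycle with irrational rotation number the periodic points are holomorphic
functions of~$\mu$. By Lemma~\ref{multiplier} we can use the multiplier as a local
parameter, except at countably many such cycles. The remaining ones are covered by
countably many families
\[
f_\tau=\mu(\tau)g,\qquad\tau\in V,
\]
of the following type: $V$ is a disk centered on the real axis, $\mu$ is holomorphic and
zero-free in a neighborhood of~$\overline V$, and $f_\tau$ has a cycle
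$a_j=a_j(\tau)$, $j\in\Z/p\Z$, which depends holomorphically on $\tau$ and has
multiplier~$\kappa^p$, where
\[
\kappa=\kappa(\tau)=e^{2\pi i\tau}.
\]
For real $\tau$ the rotation number is~$p\tau$. It therefore suffices to fix one such
family and to prove the conclusions of Theorems~\ref{theorem2} and~\ref{theorem3} for
almost all real~$\tau$. We call $x\in V\cap\R$ a \emph{Siegel parameter} if the
$a_j(x)$ are centers of Siegel disks. Almost every $x$ has this property.

Suppose that $\im\tau>0$ or that $\tau$ is a Siegel parameter. Then there are unique
conformal germs $L_j=L_{j,\tau}$ with $L_j(0)=a_j$, $L_0'(0)=1$ and
\begin{equation}\label{lin}
f_\tau(L_j(\zeta))=L_{j+1}(\kappa\zeta).
\end{equation}
Let $R(\tau)$ be the radius of the largest disk around $0$ in which all $L_j$ are
holomorphic. For $0<s\leq1$ we put
\[
\Delta_\tau(s)=\bigcup_jL_j(D(0,sR(\tau))),\qquad
\Delta_\tau=\Delta_\tau(1),\qquad
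A_\tau=\bigcup_{n\geq0}f_\tau^{-n}(\Delta_\tau).
\]
If $\im\tau>0$, then $A_\tau$ is the basin of attraction of the cycle. If $\tau$ is a
Siegel parameter, then $\Delta_\tau$ is the cycle of Siegel disks. In both cases the
local inverses of the $L_j$ extend to a holomorphic function $\Phi_\tau:A_\tau\to\C$
with $\Phi_\tau\circ f_\tau=\kappa\Phi_\tau$, and $\Phi_\tau\circ L_j$ is the identity.
Thus the $L_j$ are univalent in $D(0,R(\tau))$. Their images are disjoint, so $f_\tau$ is
injective in~$\Delta_\tau$. In particular, $R(\tau)<\infty$. We call
\[
h_\tau(z)=\frac{|\Phi_\tau(z)|}{R(\tau)}
\]
the \emph{height} of $z\in A_\tau$. Note that $h_\tau\circ f_\tau=|\kappa|h_\tau$.

For $x\in\R$ and a given $y_0>0$ we put
\[
\Gamma(x)=\{\tau:|\re\tau-x|<\im\tau<y_0\}.
\]
The next lemma is known; see \cite{BP,Yoccoz}. We include the short proof.

\begin{lemma}\label{convergence}
Let $x$ be a Siegel parameter. As $\tau\to x$ in $\Gamma(x)$, we have $R(\tau)\to R(x)$,
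and $L_{j,\tau}\to L_{j,x}$ locally uniformly in $D(0,R(x))$.
\end{lemma}

\begin{proof}
Since $x$ is irrational, the recursion for the Taylor coefficients of $L_{j,\tau}$
shows that they tend to those of~$L_{j,x}$. By the compactness of normalized
univalent functions we obtain $\limsup R(\tau)\leq R(x)$, and it remains only to
prove that $\liminf R(\tau)\geq R(x)$.

Let $0<r<R(x)$ and put $L=L_{0,x}$, $\lambda=e^{2\pi ipx}$ and $y=\im\tau$. On compact
subsets of $D(0,R(x))$ we have
\[
F_\tau(\zeta):=L^{-1}(f_\tau^p(L(\zeta)))
=\lambda\bigl(\zeta+(\tau-x)\psi(\zeta)\bigr)+O(y^2)
\]
with a holomorphic function~$\psi$. Comparing multipliers at the fixed point gives
$\psi'(0)=2\pi ip$. For fixed $N$ it follows that
\[
F_\tau^N(\zeta)=\lambda^N\bigl(\zeta+N(\tau-x)\psi_N(\zeta)\bigr)+O(y^2),
\qquad
\psi_N(\zeta)=\frac1N\sum_{k=0}^{N-1}\lambda^{-k}\psi(\lambda^k\zeta).
\]
As $\lambda$ is not a root of unity, $\psi_N(\zeta)\to2\pi ip\zeta$ locally uniformly.
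We fix $N$ with $|\psi_N(\zeta)-2\pi ip\zeta|\leq pr$ for $|\zeta|=r$. Since
$|\tau-x|\leq2y$, we find for $|\zeta|=r$ and small $y$ that
\[
|F_\tau^N(\zeta)|\leq r\bigl(1-(2\pi-2)pNy\bigr)+O(y^2)<r.
\]
Also, $F_\tau^N$ is univalent in $D(0,r)$, being close to a rotation in a larger disk.
So $L(D(0,r))$ lies in $A_\tau$, and $\Phi_\tau\circ L$ is univalent in~$D(0,r)$. The
Taylor coefficients of this function at $L^{-1}(a_0(\tau))$ tend to those of the
identity at~$0$, so it converges to the identity. Hence, given $r'<r$, the function
$L_{0,\tau}$ is holomorphic in $D(0,r')$ for small~$y$. Now \eqref{lin} yields
$R(\tau)\geq|\kappa|^pr'$.
\end{proof}

We will often use the following consequences, valid for $\tau\in\Gamma(x)$ close
to~$x$. A given compact subset of $\Delta_x(s)$ is contained in $\Delta_\tau(s)$, and if
$s<1$, then a given neighborhood of $\overline{\Delta_x(s)}$ contains
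$\overline{\Delta_\tau(s)}$.

\begin{lemma}\label{singular}
If $\im\tau>0$, then some $L_k$ has a singularity $\zeta_0$ with $|\zeta_0|=R(\tau)$, and
$L_{k+1}(\kappa\zeta_0)$ is a singular value of $f_\tau$ of height~$|\kappa|$.

Suppose that there is $v_0\in S(g)$ such that this singular value equals $\mu(\tau)v_0$
for all $\tau$ in a domain $\Omega$ in the upper half-plane. Then the functions
\[
\varphi_j(w)=\varphi_{j,\tau}(w)=L_{j,\tau}(\zeta_0w)
\]
are holomorphic in $(\tau,w)\in\Omega\times\D$.
\end{lemma}

\begin{proof}
The singularity exists by the definition of~$R(\tau)$. The function $L_{k+1}$ is
holomorphic at~$\kappa\zeta_0$, and $f_\tau$ is a covering over $\C\setminus S(f_\tau)$.
So if $L_{k+1}(\kappa\zeta_0)$ were not a singular value, then \eqref{lin} would give a
continuation of $L_k$ to~$\zeta_0$.

Under the additional hypothesis, $\zeta_0=\Phi_\tau(\mu(\tau)v_0)/\kappa$ is
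holomorphic in~$\tau$. Hence so are the Taylor coefficients of~$\varphi_{j,\tau}$. Since
the $\varphi_{j,\tau}$ are univalent, their Taylor series converge locally uniformly in
$\Omega\times\D$.
\end{proof}

Let $K\subset\R$ be a non-empty compact set of diameter less than~$y_0$. Then
\begin{equation}\label{Omega}
\Omega=\bigcup_{x\in K}\Gamma(x)=\{\tau:\dist(\re\tau,K)<\im\tau<y_0\}
\end{equation}
is a Jordan domain with rectifiable boundary. The following lemma is a form of the
classical argument of Lusin and Privalov.

\begin{lemma}\label{privalov}
Let $\mathcal U$ be a family of continuous subharmonic functions $u:\Omega\to[0,M]$,
and let $\beta:K\to[0,M]$ be measurable. Suppose that each $u\in\mathcal U$ satisfies
\[
\limsup_{\tau\to x,\ \tau\in\Gamma(x)}u(\tau)\leq\beta(x)
\quad\text{for almost all }x\in K.
\]
Then
\[
\limsup_{y\to0+}\ \sup_{u\in\mathcal U}u(x+iy)\leq\beta(x)
\quad\text{for almost all }x\in K.
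\]
\end{lemma}

\begin{proof}
Let $\gamma:\D\to\Omega$ be conformal. By the theorem of F.~and M.~Riesz, $\gamma$ and
$\gamma^{-1}$ preserve boundary sets of length zero. At each density point $x$ of $K$
the curve $\partial\Omega$ has a horizontal tangent, so by Lindel\"of's theorem $\gamma$
preserves angles at $\gamma^{-1}(x)$; see \cite[chapters 3 and~6]{Pom} for these results.
Thus the image of the radius ending at $\gamma^{-1}(x)$ is eventually in~$\Gamma(x)$, and
$\gamma^{-1}(x+iy)$ tends to $\gamma^{-1}(x)$ non-tangentially.

Put $\beta=M$ on $\partial\Omega\setminus K$ and let $H$ be the Poisson integral of
$\beta\circ\gamma$. Applying the Poisson inequality to $u\circ\gamma$ on circles of radius
$r\to1$ and using Fatou's lemma, we obtain $u\circ\gamma\leq H$ for all $u\in\mathcal U$.
The conclusion follows since $H$ has non-tangential limit $\beta\circ\gamma$ almost
everywhere.
\end{proof}

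The Taylor coefficients of $L_{j,x}$, and hence $R(x)$, are Borel functions of the Siegel
parameter~$x$. This implies that the functions $\beta$ used below are measurable.

We now prove Theorem~\ref{theorem3}. Let $g=\exp$, let $K$ be a compact interval, and
suppose that the domain \eqref{Omega} is relatively compact in~$V$. Countably many such
intervals cover $V\cap\R$. Since $S(g)=\{0\}$, both parts of Lemma~\ref{singular} apply.
So for $\frac12\leq t<1$ the function
\[
u_t(\tau)=\frac{\area\Delta_\tau(t)}{\log\frac1{1-t}}
=\frac1{\log\frac1{1-t}}\sum_j\int_{|w|<t}|\varphi_{j,\tau}'(w)|^2\,dA(w)
\]
is continuous and subharmonic in~$\Omega$.

The function $\mu\exp\varphi_j(w)=\varphi_{j+1}(\kappa w)$ is univalent and zero-free
in~$\D$. Koebe's one quarter theorem therefore gives $|\varphi_j'(w)|\leq4/(1-|w|^2)$. Hence
$\varphi_j(D(0,t))$ lies in a vertical strip of width $4\log\frac{1+t}{1-t}$. As $\exp$ is
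injective in $\varphi_j(\D)$, this set meets each vertical line in a set of length at
most~$2\pi$. It follows that the $u_t$ are uniformly bounded.

For fixed $\tau\in\Omega$, the functions $\varphi_{j+1}(\kappa w)$ are holomorphic
in~$\overline\D$. Their only zero there is a simple zero at $w=1$, for the index $j=k$ of
Lemma~\ref{singular}. So $\varphi_k(w)-\log(1-w)$ and the $\varphi_j$ with $j\neq k$ are
holomorphic in~$\overline\D$. Since
\[
\int_{|w|<t}\frac{dA(w)}{|1-w|^2}=\pi\log\frac1{1-t^2},
\]
we conclude that $u_t(\tau)\to\pi$ as $t\to1$.

For a Siegel parameter $x$, define $u_t(x)=\area\Delta_x(t)/\log\frac1{1-t}$. By
Lemma~\ref{convergence} this is the limit of $u_t(\tau)$ as $\tau\to x$ in~$\Gamma(x)$.
We apply Lemma~\ref{privalov} with $\mathcal U=\{u_t:t\geq1-1/n\}$ and
$\beta(x)=\sup_{t\geq1-1/n}u_t(x)$, and obtain $\beta(x)\geq\pi$ for almost all $x\in K$.
As $n\geq2$ is arbitrary, Theorem~\ref{theorem3} follows.

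\section{Proof of Theorems~\ref{theorem1} and~\ref{theorem2}}\label{proof2}

We need three more auxiliary results. The first is the Besicovitch covering lemma
\cite[Theorem~3.2.1]{deG}, which we combine with Koebe's theorem as in~\cite{AB}.

\begin{lemma}\label{besicovitch}
Suppose that each point of a bounded set $Z\subset\C$ is the center of a given disk. Then
$Z$ can be covered by countably many of these disks in such a way that no point lies in
more than $4^4$ of them.
\end{lemma}

Bock~\cite{Bock} showed that if $J(f)\neq\C$, then for almost every $z\in J(f)$ the
spherical distance from $f^n(z)$ to $\{\infty\}\cup\bigcup_{k\geq0}f^k(S(f))$ tends
to~$0$. This gives the second result.

\begin{lemma}\label{bock}
If $f\in B$ is hyperbolic, then $J(f)\setminus I(f)$ has measure zero.
\end{lemma}

\begin{lemma}\label{subharmonic}
Let $\Omega$ be a domain, let $W\subset\C$ be measurable and let
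$\nu:\Omega\times W\to[0,\infty]$ be measurable. Suppose that for almost every $w$ we have
$\nu(\cdot,w)=\sum_i|H_i|^2$, with countably many functions $H_i$ holomorphic
in~$\Omega$. If $u(\tau)=\int_W\nu(\tau,w)\,dA(w)$ is bounded, then $u$ is continuous and
subharmonic.
\end{lemma}

\begin{proof}
The sub-mean value inequality follows from Tonelli's theorem. If
$D=D(\tau_0,2r)\subset\Omega$ and $\tau,\tau'\in D(\tau_0,r)$, then
\[
\bigl||H_i(\tau)|^2-|H_i(\tau')|^2\bigr|\leq C(r)|\tau-\tau'|\int_D|H_i|^2\,dA
\]
by Cauchy's estimates. Summing over $i$ and integrating over $W$, we see that $u$ is
locally Lipschitz.
\end{proof}

The functions $H_i$ will come from the fact that $g$ is a covering over
$\C\setminus S(g)$. This has the following consequence, which we call the \emph{lifting
property}. Let $\Omega\subset V$ be simply connected and let $\xi$ be holomorphic
in~$\Omega$, with $\xi(\tau)\notin S(f_\tau)$ for all~$\tau$. Then the solutions $z$ of
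$f_\tau(z)=\xi(\tau)$ are given by countably many holomorphic functions of
$\tau\in\Omega$, no two of which agree at any point.

We now turn to the proof of Theorem~\ref{theorem2}. The first step is to make its
hypothesis uniform on countably many domains of the form~\eqref{Omega}. By a
\emph{system} we mean a choice of the following objects: an isolated point $v_0$
of~$S(g)$; a disk $D(b,\rho)$; finite unions $T,U,G$ of disks, where $T$ may be empty;
numbers $0<s<s_1<s_2<1$, $\varepsilon>0$, $y_0>0$ and $n_0\in\N$; and a compact interval
$K_0$ of length less than~$y_0$. Apart from $v_0$, all numbers, centers, radii and
endpoints are to be rational, so that there are only countably many systems. We require
that the closure of $\bigcup_{x\in K_0}\Gamma(x)$ lies in~$V$, and that
\begin{equation}\label{system}
f_\tau(\overline T)\subset T,\qquad a_0(\tau)\notin\overline T
\qquad\text{and}\qquad
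\left|\frac{\mu(\tau)}{\mu(\tau')}-1\right|\leq\varepsilon
\end{equation}
for all $\tau,\tau'$ in this closure. By the Schwarz lemma, every orbit in $T$ then
converges to an attracting cycle in~$T$. In particular, $T$ does not meet~$A_\tau$.

Given a system, we put $v_\tau=\mu(\tau)v_0$ and $S'_\tau=S(f_\tau)\setminus\{v_\tau\}$.
Let $K$ be the set of all $x\in K_0$ such that the following conditions hold for every
$\tau\in\Gamma(x)$:
\begin{enumerate}
\item[(a)] $D(b,\rho)\subset\Delta_\tau(s)$ and $\Delta_\tau(s_2)\subset G\subset\Delta_\tau$;
\item[(b)] $U$ contains $T$, $\overline{\Delta_\tau(s)}$ and the orbits of all points
of~$S'_\tau$;
\item[(c)] $f_\tau^{n_0}(cU)\subset T\cup\Delta_\tau(s_1)$ for $|c-1|\leq\varepsilon$, and
$s_1<s_2|\kappa|^{n_0+1}$;
\item[(d)] $h_\tau<s|\kappa|$ on $S'_\tau\cap A_\tau$.
\end{enumerate}
Each point of $\Gamma(x)$ lies in $\Gamma(x')$ for all $x'$ near~$x$. So $K$ is compact.

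\begin{lemma}\label{systems}
Let $\alpha$ be a Siegel parameter such that $f_\alpha$ satisfies the hypothesis of
Theorem~\ref{theorem2} on the singular values. Then there are $T$, $D(b,\rho)$ and $s_0<1$
with the following property: for every rational $s\in(s_0,1)$ there is a system with these
$T$, $D(b,\rho)$ and $s$ for which $\alpha\in K$.
\end{lemma}

\begin{proof}
Put $v_0=v/\mu(\alpha)$. The set $S'_\alpha$ is compact, so it meets only finitely many
attracting basins. Let $T$ be a union of small disks containing the points of the
corresponding cycles, with $f_\alpha(\overline T)\subset T$. By compactness, there are
$n_0$ and $s_0<1$ such that $f_\alpha^{n_0}(S'_\alpha)\subset T\cup\Delta_\alpha(s_0)$.
Choose $D(b,\rho)$ with closure in~$\Delta_\alpha(s_0)$.

Let $s_0<s<s_1<s_2<1$. The compact set
\[
\overline T\cup\overline{\Delta_\alpha(s)}\cup\bigcup_{k=0}^{n_0}f_\alpha^k(S'_\alpha)
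\]
lies in the open set $f_\alpha^{-n_0}(T\cup\Delta_\alpha(s_1))$. We choose $U$ containing the
former set, and $\varepsilon>0$, so that $c\overline U$ lies in the latter set for
$|c-1|\leq\varepsilon$. We also choose $G$ with
$\overline{\Delta_\alpha(s_2)}\subset G\subset\overline G\subset\Delta_\alpha$.

By Lemma~\ref{convergence}, for $\tau\in\Gamma(\alpha)$ close to $\alpha$ the set
$f_\tau^{n_0}(S'_\tau)$ lies in the forward invariant set $T\cup\Delta_\tau(s_0)$. Together
with the same lemma, this shows that (a)--(d) hold for such~$\tau$. It remains to take
$y_0$ and the interval $K_0\ni\alpha$ sufficiently small.
\end{proof}

We now fix a system with $K\neq\emptyset$ and define $\Omega$ by~\eqref{Omega}. Let
$\tau\in\Omega$. By~(d), the singular value in Lemma~\ref{singular} is~$v_\tau$. Thus
$v_\tau\in\Delta_\tau$ and $h_\tau(v_\tau)=|\kappa|$, and the maps $\varphi_{j,\tau}$ are
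holomorphic in $\Omega\times\D$. By (b) and (c), the function $f_\tau$ is hyperbolic and the
orbits of its singular values lie in $U\cup\Delta_\tau$.

We measure area in the coordinate $z^*=1/(z-b)$. That is, we use the finite measure
\[
m(X)=\int_{X\setminus D(b,\rho)}\frac{dA(z)}{|z-b|^4}.
\]
Fatou's lemma will be applied in the following form: if every point that belongs to
$X_\tau$ for a sequence of $\tau\to x$ lies in~$X$, then
$\limsup_{\tau\to x}m(X_\tau)\leq m(X)$.

For $\tau\in\Omega$, and for Siegel parameters $\tau\in K$, let $n_\tau(z)$ be the least
$n\geq0$ such that $f_\tau^n(z)$ lies in the forward invariant set $T\cup\Delta_\tau$. We put
$n_\tau(z)=\infty$ if there is no such~$n$. For $\tau\in\Omega$ and $z\in A_\tau$ we put
\[
\sigma_\tau(z)=
\begin{cases}
h_\tau(z)&\text{if }n_\tau(z)=0,\\
h_\tau(f_\tau^{n-1}(z))&\text{if }n_\tau(z)=n\geq1.
\end{cases}
\]
We split the Fatou set $F(f_\tau)=\{n_\tau<\infty\}$ into three parts:
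\[
\begin{aligned}
Z_\tau&=\{z\in A_\tau:\sigma_\tau(z)\geq1\},\\
Y_\tau&=\{z\in A_\tau:s<\sigma_\tau(z)<1\},\\
X_\tau&=F(f_\tau)\setminus(Y_\tau\cup Z_\tau).
\end{aligned}
\]
In the terms of the introduction, $Y_\tau$ is the union of the rims and $Z_\tau$ is the
remainder. By Lemma~\ref{bock},
\begin{equation}\label{total}
m(\C)=m(I(f_\tau))+m(X_\tau)+m(Y_\tau)+m(Z_\tau)\qquad\text{for }\tau\in\Omega.
\end{equation}
We estimate the four terms on the right, beginning with the last one.

\begin{lemma}\label{lemmaZ}
There is a constant $C$, depending only on~$p$, with the following property. Let
$\alpha\in K$ be irrational and let $q$ be a sufficiently large denominator of a convergent
of the continued fraction of~$\alpha$. Then
\[
m(Z_\tau)\leq C\,m(Y_\tau)\qquad\text{for }\tau=\alpha+i/q^2.
\]
\end{lemma}

\begin{proof}
We omit the subscript $\tau$ and write $\delta=1/q$ and $e(u)=e^{2\pi iu}$. We assume that
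$\delta^2<y_0$, $40p\delta<1$ and $\exp(-80\pi p\delta)>s$. After shifting the indices of
the~$\varphi_j$, we may assume that $\varphi_0$ has a singularity at $w=1$ and that
$v=\varphi_1(\kappa)$.

Consider the lattice $\Lambda=\Z+\tau\Z$. Let $l'/q'$ and $l/q$ be consecutive convergents
of~$\alpha$. Then $|q\alpha-l|<\delta$ and $|q'\alpha-l'|<\delta$, while
$\dist(k\alpha,\Z)>\delta/2$ for $0<|k|<q$. Since $\im\tau=\delta^2$, it follows that distinct
points of $\Lambda$ have distance greater than~$\delta/2$, and that the basis $q\tau-l$,
$q'\tau-l'$ of $\Lambda$ consists of vectors of length at most~$2\delta$. Hence every closed
disk of radius $2p\delta$ meets every translate of~$p\Lambda$.

Let $z\in Z$ and $n=n(z)$. Then $f^n(z)=\varphi_j(e(u_1))$ for some $j$ and some $u_1$ with
$0<\im u_1\leq\delta^2$. Choose $u_0\in u_1-j\tau+p\Lambda$ with
$|u_0-4p\delta i|\leq2p\delta$. Then $\im u_0>\im u_1$, so $u_0\equiv u_1+k\tau$ modulo~$\Z$,
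where $k>0$ and $j+k\equiv0$ modulo~$p$. With $N=n+k$ we thus have
\[
f^N(z)=\varphi_0(e(u_0)),\qquad\im u_0>0,\qquad|u_0|\leq6p\delta.
\]
Discarding countably many points $z$, we may assume that $u_0\notin\Lambda$.

Put $D=D(0,20p\delta)$ and $M=N+20pq$. For $u\in D$ we have
$0<\im(u+20pq\tau)<40p\delta$. So
\[
\Theta(u)=\varphi_0(e(u+20pq\tau))
\]
is univalent in~$D$, its values have height greater than~$s$, and $\Theta(u_0)=f^M(z)$.
By~(d), $\Theta(u)$ is not on the orbit of a point of~$S'$. Since
$f^k(v)=\varphi_{k+1}(e((k+1)\tau))$, it can be on the orbit of $v$ only if $u\in\Lambda$.
Hence there is a germ $\chi$ at $u_0$ with
\[
f^M\circ\chi=\Theta\qquad\text{and}\qquad\chi(u_0)=z,
\]
and it can be continued analytically along every path in $D\setminus\Lambda$. Every branch
of $\chi$ is injective. Its values have height greater than~$s$, so by (a) it
omits~$D(b,\rho)$.

Let $D(u_0,r)$ be the largest disk around $u_0$ in $D$ to which $\chi$ extends
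holomorphically. We have $f^N\circ\chi=\varphi_0\circ e$ near~$u_0$, and $\varphi_0\circ e$ has
a singularity at~$0$. Thus $r\leq|u_0|\leq6p\delta$, and $\chi$ has a singularity at a point
$\omega\in\Lambda$ with $|\omega-u_0|=r$.

We continue the functions $f^k\circ\chi$, $0\leq k\leq M$, in the punctured disk
$0<|u-\omega|<\delta/2$. If one of them is single-valued there, then it is injective, so it
has at worst a pole at~$\omega$. A pole is impossible, because composing with $f^{M-k}$ gives
the function~$\Theta$, which is holomorphic at~$\omega$. So the singularity is removable. It
follows that $\chi$ is not single-valued. On the other hand, $f^M\circ\chi$ is. Hence there
is $k<M$ such that $f^k\circ\chi$ is not single-valued, while
\[
\eta=f^{k+1}\circ\chi
\]
is holomorphic in $D(\omega,\delta/2)$. This forces $\eta(\omega)$ to be a singular value.
Its height exceeds~$s$, so $\eta(\omega)=v$. Now $\Phi(\eta(u))$ is a constant multiple
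of~$e(u)$, and $\Phi$ is injective near $v=\varphi_1(\kappa)$. Therefore
\begin{equation}\label{eta}
\eta(u)=\varphi_1(\kappa\,e(u-\omega))
\end{equation}
near~$\omega$, and hence in the upper half of the disk $D(\omega,\delta/2)$.

Put $t=\min\{r/2,\delta/4\}$, so that $r/(24p)\leq t\leq r/2$, and let
$D'=D(\omega+it,t/2)$. We continue $\chi$ from $u_0$ along the radius towards $\omega$ until we
reach the circle $|u-\omega|=t$, and then along this circle to $\omega+it$. This gives a branch
of $\chi$ in~$D'$. One more full turn gives a second one. The two corresponding branches of
$f^k\circ\chi$ are different lifts of $\eta|_{D'}$ under~$f$. By~\eqref{eta}, the function
$\varphi_0(e(u-\omega))$ is also such a lift. As $\eta(D')$ contains no singular value,
different lifts agree nowhere. So one of our two branches, which we call~$\chi_1$, satisfies
\[
f^k(\chi_1(u))\neq\varphi_0(e(u-\omega))\qquad\text{for all }u\in D'.
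\]
Since $f$ is injective in~$\Delta$, this means that $f^k(\chi_1(u))\notin\Delta$. Thus
$n(\chi_1(u))=k+1$ and $\sigma(\chi_1(u))=|e(u-\omega)|\in(s,1)$ for $u\in D'$. We have shown
that
\[
\chi_1(D')\subset Y.
\]

The branches of $\chi^*=1/(\chi-b)$ used in this continuation are univalent in $D(u_0,r)$ and
in the disks of radius $t$ centered on the circle $|u-\omega|=t$. By Koebe's distortion
theorem, $|(\chi^*)'|$ is comparable to $|(\chi^*)'(u_0)|$ along the path and on~$D'$, with
constants depending only on~$p$. The path has length at most $r+4\pi t$. So, with
$d=r|(\chi^*)'(u_0)|$, the set $\chi_1^*(D')$ lies in $D(z^*,C_1d)$ and has area at least
$d^2/C_1$, where $C_1$ depends only on~$p$.

Let $Y^*$ and $Z^*$ be the images of $Y$ and $Z$ under $z\mapsto z^*$. They are bounded, and
their areas are $m(Y)$ and~$m(Z)$. All but countably many points of $Z^*$ are centers of disks
in which $Y^*$ has density at least $1/(\pi C_1^3)$. Lemma~\ref{besicovitch} now gives
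$\area Z^*\leq4^4\pi C_1^3\area Y^*$.
\end{proof}

The other three terms in \eqref{total} are estimated by means of Lemma~\ref{privalov}.

\begin{lemma}\label{lemmaY}
For almost all $x\in K$ we have
\[
\limsup_{y\to0+}m(Y_{x+iy})\leq m(\{z\in A_x:h_x(z)\geq s\}).
\]
\end{lemma}

\begin{proof}
For $N\in\N$ and $s<t<1$ let
\[
u(\tau)=m(\{z\in A_\tau:n_\tau(z)\leq N,\ s<\sigma_\tau(z)<t\}).
\]
The supremum of these functions is~$m(Y_\tau)$. Let $W=\{w:s<|w|<t\}$. The set in the
definition of $u$ does not meet $D(b,\rho)$. It consists of the points $\varphi_{j,\tau}(w)$ with
$w\in W$, and of the solutions $z$ of
\begin{equation}\label{solutions}
f_\tau^n(z)=\varphi_{j+1,\tau}(\kappa w),\qquad f_\tau^{n-1}(z)\neq\varphi_{j,\tau}(w),
\end{equation}
with $w\in W$ and $1\leq n\leq N$. Here $n$, $j$ and $w$ are determined by~$z$.

We claim that for fixed $n$, $j$ and $w$ the solutions of \eqref{solutions} are given by
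holomorphic functions of $\tau\in\Omega$. The height of $\varphi_{j+1,\tau}(\kappa w)$ lies
strictly between $s|\kappa|$ and~$|\kappa|$, so this point is never a singular value. By the
lifting property its preimages are holomorphic in~$\tau$. One of them is
$\varphi_{j,\tau}(w)$, and the others stay outside~$\Delta_\tau$. These other points and all their
iterated preimages lie outside $\Delta_\tau$ and have height greater than~$s$. So they are never
singular values either, and the claim follows by induction. We also see that
$(f_\tau^n)'(z)\neq0$.

By a change of variables, $u(\tau)=\int_W\nu(\tau,w)\,dA(w)$ with
\[
\nu(\tau,w)=\sum_j\left|\frac{\varphi'_{j,\tau}(w)}{(\varphi_{j,\tau}(w)-b)^2}\right|^2
+\sum_{j,n,z}\left|\frac{\kappa\,\varphi'_{j+1,\tau}(\kappa w)}{(f_\tau^n)'(z)\,(z-b)^2}\right|^2,
\]
where the second sum runs over the solutions of~\eqref{solutions}. Since $u\leq m(\C)$,
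Lemma~\ref{subharmonic} shows that $u$ is continuous and subharmonic.

Let $x\in K$ be a Siegel parameter, and suppose that $z$ belongs to the set defining $u(\tau)$
for a sequence of $\tau\to x$ in~$\Gamma(x)$. Then $f_\tau^N(z)$ lies in $\Delta_\tau$ and has height
between $s|\kappa|^N$ and~$t$. By Lemma~\ref{convergence}, $f_x^N(z)\in\Delta_x$ and
$h_x(z)\geq s$. The conclusion follows from Fatou's lemma and Lemma~\ref{privalov}.
\end{proof}

\begin{lemma}\label{lemmaX}
For almost all $x\in K$ we have
\[
\limsup_{y\to0+}m(X_{x+iy})\leq m(\{n_x<\infty\}).
\]
\end{lemma}

\begin{proof}
By~(b), the orbit of a point $z\in X_\tau$ enters $U$ no later than at time~$n_\tau(z)$. Fix
$N\in\N$, and let $X'_\tau$ be the set of $z\in X_\tau$ for which the first entry to $U$ occurs at a
time at most~$N$. By~(c) we have $f_\tau^{N+n_0}(X'_\tau)\subset T\cup\Delta_\tau(s_1)$. So
Lemma~\ref{convergence}, \eqref{system} and Fatou's lemma give
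\begin{equation}\label{early}
\limsup_{y\to0+}m(X'_{x+iy})\leq m(\{n_x<\infty\})
\end{equation}
for every Siegel parameter $x\in K$.

For $\tau_0\in\Omega$ we put $W=f_{\tau_0}^{-1}(U)\setminus(U\cup\Delta_{\tau_0})$. Then
\begin{equation}\label{late}
X_{\tau_0}\setminus X'_{\tau_0}\subset\bigcup_{k\geq N}f_{\tau_0}^{-k}(W).
\end{equation}
We keep the set $W$ fixed and let $\tau$ vary in~$\Omega$. Since
$f_\tau=(\mu(\tau)/\mu(\tau_0))f_{\tau_0}$, it follows from \eqref{system} and (c) that
\begin{equation}\label{W}
f_\tau^{n_0+1}(W)\subset T\cup\Delta_\tau(s_1).
\end{equation}
A point $w\in W\cap\Delta_\tau$ would thus satisfy $h_\tau(w)<s_1|\kappa|^{-n_0-1}<s_2$. By (a) it
would lie in $G\subset\Delta_{\tau_0}$, contrary to the definition of~$W$. Hence $W$ is disjoint
from $U\cup\Delta_\tau$ for all $\tau\in\Omega$. In particular, $W$ does not meet the orbit of any
singular value of~$f_\tau$. By the lifting property, for $w\in W$ the solutions of $f_\tau^k(z)=w$
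are holomorphic in~$\tau$. They lie outside~$\Delta_\tau$, so Lemma~\ref{subharmonic} applies to
\[
m(f_\tau^{-k}(W))=\int_W\ \sum_{f_\tau^k(z)=w}\frac{dA(w)}{|(f_\tau^k)'(z)\,(z-b)^2|^2}.
\]

On $f_\tau^{-k}(W)$ we have $k<n_\tau\leq k+n_0+1$. So no point lies in more than $n_0+1$ of these
sets. For $N'>N$, the subharmonic function
\[
u(\tau)=\frac1{n_0+1}\sum_{k=N}^{N'}m(f_\tau^{-k}(W))
\]
therefore does not exceed the measure of $\bigcup_{k=N}^{N'}f_\tau^{-k}(W)$. Suppose that $z$ belongs
to this union for a sequence of $\tau\to x$ in~$\Gamma(x)$, where $x\in K$ is a Siegel parameter.
Then $f_\tau^N(z)\notin T\cup\Delta_\tau$, and Lemma~\ref{convergence} gives
$f_x^N(z)\notin T\cup\Delta_x$. On the other hand, \eqref{W} gives $n_x(z)<\infty$. By Fatou's lemma,
the upper limit of $u$ at $x$ in $\Gamma(x)$ is at most $m(\{N<n_x<\infty\})$.

We apply Lemma~\ref{privalov} to the family of all these functions~$u$, for all $\tau_0$ and~$N'$.
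In view of \eqref{late} we obtain
\[
\limsup_{y\to0+}m(X_{x+iy}\setminus X'_{x+iy})\leq(n_0+1)\,m(\{N<n_x<\infty\})
\]
for almost all $x\in K$. The right side tends to $0$ as $N\to\infty$. Together with \eqref{early},
this proves the lemma.
\end{proof}

The next lemma is not needed for exponential maps, whose escaping sets have measure zero.

\begin{lemma}\label{lemmaI}
For almost all $x\in K$ we have
\[
\limsup_{y\to0+}m(I(f_{x+iy}))\leq m(I(f_x)).
\]
\end{lemma}

\begin{proof}
Let $\tau_0\in\Omega$ and $f=f_{\tau_0}$. We use two results of Rempe~\cite{Rempe09}. First, by
\cite[section~3]{Rempe09}, if $r$ is large, then the set
\[
J_r=\{z:|f^n(z)|\geq r\text{ for all }n\geq1\}
\]
admits a holomorphic motion $\vartheta_\tau$, $\tau\in V$, based at~$\tau_0$, such that
$\vartheta_\tau\circ f=f_\tau\circ\vartheta_\tau$ on~$J_r$. Second, by \cite[Theorem~1.2]{Rempe09}, a
function in $B$ has no invariant line field on its escaping set.

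By S\l odkowski's theorem~\cite{Slod}, $\vartheta_\tau$ extends to a holomorphic motion of~$\C$. This
motion is jointly continuous and consists of quasiconformal maps, whose dilatations are locally
bounded in~$\tau$. Put $I_r=J_r\cap I(f)$. Then $\vartheta_\tau(I_r)\subset I(f_\tau)$. Differentiating the
conjugacy at density points of $I_r$ shows that the Beltrami coefficient of $\vartheta_\tau$ is
$f$-invariant on~$I_r$. If it did not vanish almost everywhere on~$I_r$, its pull-backs would define an
invariant line field on~$I(f)$. So the Jacobian of $\vartheta_\tau$ equals $|\partial\vartheta_\tau|^2$
almost everywhere on~$I_r$.

Let $Q\subset I_r$ be compact and $n\in\N$, and put
\[
u(\tau)=m\bigl(f_\tau^{-n}(\vartheta_\tau(Q))\bigr).
\]
The map $\tau\mapsto\partial\vartheta_\tau$ is holomorphic with values in distributions, and locally
bounded with values in $L^2_{\mathrm{loc}}$. So it is holomorphic with values in~$L^2(Q)$. Its Taylor
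series in $V$ provides a version of $\partial\vartheta_\tau(w)$ which is holomorphic in $\tau$ for almost
every $w\in Q$. For $\tau\in\Omega$, the set $I(f_\tau)$ meets neither $D(b,\rho)$ nor the orbit of a
singular value. Hence
\[
u(\tau)=\int_Q\ \sum_{f_\tau^n(z)=\vartheta_\tau(w)}
\left|\frac{\partial\vartheta_\tau(w)}{(f_\tau^n)'(z)\,(z-b)^2}\right|^2dA(w),
\]
and the lifting property and Lemma~\ref{subharmonic} show that $u$ is continuous and subharmonic
in~$\Omega$. As $Q$ is compact, Fatou's lemma gives
\[
\limsup_{\tau\to x}u(\tau)\leq m\bigl(f_x^{-n}(\vartheta_x(Q))\bigr)\leq m(I(f_x))
\qquad\text{for }x\in K.
\]
Finally, $I(f)$ is the increasing union of the sets $f^{-n}(I_r)$, so the supremum of $u(\tau_0)$ over
all $Q$ and $n$ is $m(I(f_{\tau_0}))$. The lemma follows by applying Lemma~\ref{privalov} to the family
of all these functions~$u$, for all $\tau_0$, $Q$ and~$n$.
\end{proof}

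We can now complete the proof of Theorem~\ref{theorem2}. Let $\mathcal N$ be the union, over all
systems, of the exceptional sets in Lemmas~\ref{lemmaY}, \ref{lemmaX} and~\ref{lemmaI}. It has measure
zero. Let $\alpha\notin\mathcal N$ be a Siegel parameter such that $f_\alpha$ satisfies the hypothesis on
the singular values. We choose $T$, $D(b,\rho)$ and $s_0$ according to Lemma~\ref{systems}. This fixes
the measure $m$ and the function~$n_\alpha$.

For rational $s\in(s_0,1)$ we take the system given by Lemma~\ref{systems} and let $\tau\to\alpha$ in
\eqref{total}, along the sequence of Lemma~\ref{lemmaZ}. Lemmas~\ref{lemmaZ}--\ref{lemmaI} yield
\[
m(\C)\leq m(I(f_\alpha))+m(\{n_\alpha<\infty\})+(1+C)\,m(\{z\in A_\alpha:h_\alpha(z)\geq s\}).
\]
The constant $C$ does not depend on~$s$, and $h_\alpha<1$ on~$A_\alpha$. So the last term tends to $0$ as
$s\to1$. The sets $I(f_\alpha)$ and $\{n_\alpha<\infty\}$ are disjoint, and
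$D(b,\rho)\subset\{n_\alpha<\infty\}\subset F(f_\alpha)$. We conclude that almost every point of the plane
lies in $I(f_\alpha)\cup F(f_\alpha)$. This proves Theorem~\ref{theorem2}.

To prove Theorem~\ref{theorem1} we take $g=\exp$. Then $S(\mu g)=\{0\}$, so the hypothesis on the singular
values is automatically satisfied. Since $I(\mu e^z)$ has measure zero, the first statement follows from
Theorem~\ref{theorem2} and Siegel's theorem. As recalled in the introduction, if $J(\mu e^z)$ is neither
the plane nor a null set, then there is a cycle of Siegel disks. Apart from a countable set, the
parameters $\mu$ in question therefore lie in the images of null subsets of $\R$ under the countably many
holomorphic maps $\tau\mapsto\mu(\tau)$. This gives the second statement.

\begin{remark}
Lemma~\ref{lemmaZ} holds for every irrational $\alpha\in K$. Its proof uses only that going once around
the singularity leads to a different branch of~$f^{-1}$. This is why critical points of any
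multiplicity and logarithmic singularities can be treated alike. The passage to almost all rotation
numbers, beyond Siegel's theorem and countably many exceptions, occurs in Lemma~\ref{privalov}.
\end{remark}

\section{An example}\label{example}

We show that the exceptional set in Theorem~\ref{theorem2} cannot be omitted, even for functions of
finite order with finitely many singular values whose escaping sets have measure zero.

By the theorem of Buff and Ch\'eritat~\cite{BC} there is $\theta$ such that
$P(z)=e^{2\pi i\theta}z+z^2$ has a Siegel disk centered at $0$ and $J(P)$ has positive measure. For
$\varepsilon>0$ we put
\[
g(z)=P\bigl(z\exp(-\varepsilon^2z^2)\bigr).
\]
The function $z\exp(-\varepsilon^2z^2)$ has the singular values $0$ and $\pm c/\varepsilon$, where
$c=1/\sqrt{2e}$. Denoting the critical value of $P$ by~$v$, we thus have
\[
S(g)=\{v,\,0,\,w_+,\,w_-\},\qquad
w_\pm=P(\pm c/\varepsilon)=\frac{c^2}{\varepsilon^2}\bigl(1+O(\varepsilon)\bigr).
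\]
Moreover, $g(0)=0$ and $g'(0)=e^{2\pi i\theta}$, and $g\to P$ locally uniformly as $\varepsilon\to0$.

Since $P$ is linearizable at~$0$, the number $\theta$ satisfies the Brjuno condition. Hence all maps that
are univalent in a given disk around $0$ and fix $0$ with multiplier $e^{2\pi i\theta}$ have Siegel disks
containing a common neighborhood of~$0$; see \cite{Yoccoz} for both statements. This applies to $g$ for
small~$\varepsilon$. We also have $\re(\varepsilon^2w_\pm^2)\geq c^4/(2\varepsilon^2)$ for small~$\varepsilon$,
so that $g(w_\pm)\to0$ as $\varepsilon\to0$. Thus, for small~$\varepsilon$, all singular values of $g$ other
than $v$ are mapped into the Siegel disk. As $g$ is bounded in the sector $|\arg z|\leq\pi/8$, the set
$I(g)$ has measure zero by \cite[Theorem~7]{EL}.

On the other hand, for small $\varepsilon$ the restriction of $g$ to the component of $g^{-1}(D(0,10))$
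containing $0$ is quadratic-like. By the straightening theorem~\cite{DH} it is quasiconformally conjugate,
near its filled Julia set, to a quadratic polynomial. This polynomial has a fixed Siegel disk of rotation
number~$\theta$, so it is affinely conjugate to~$P$. Therefore $J(g)\setminus I(g)$ contains a quasiconformal
image of $J(P)$ and has positive measure. Hence $\theta\in E(g)$.

\end{document}
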